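# A short proof of the many-body adiabatic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the adiabatic theorem of Bachmann, De Roeck and Fraas for gapped quantum spin systems. We call an extensive operator local if commuting with it preserves the localization of observables. With this definition, the required closure properties follow from composition of maps and one Grönwall estimate. The adiabatic expansion is replaced by repeating a single rotation. We also show that the authors' later correction to the differentiability hypothesis is necessary.

## 1. The theorem and its background

Let $\Lambda$ be a finite subset of a graph, with a finite-dimensional Hilbert space at each site. Assume that the balls $\Lambda(x,r)=\{y\in\Lambda:\operatorname{dist}(x,y)\le r\}$ have at most $\kappa r^d$ sites for $r\ge1$. Consider Hamiltonians
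$$H_s=\sum_{Z\subset\Lambda}\Phi_s(Z),\qquad s\in[0,1],$$
where $\Phi_s(Z)$ is self-adjoint and supported in $Z$. A dot denotes $\partial_s$. Fix an integer $m\ge1$, put $n=d+m$, and assume the following.

**(L) Locality.** Each $\Phi_s(Z)$ is $C^{n+1}$ in $s$, and for some $\mu,J>0$,
$$\sum_{Z\ni x}e^{2\mu\operatorname{diam}Z}\,\|\partial_s^j\Phi_s(Z)\|\le J\qquad\text{for all }x,s\text{ and }0\le j\le n+1 .$$

**(G) Gap.** $P_s$ is the spectral projection of $H_s$ onto a part of its spectrum lying at distance at least $\gamma>0$ from the rest. As in [1], this part is followed continuously in $s$, so $P_s$ is $C^1$ by Riesz's formula.

Call $s_0$ a *rest point* if $\partial_s^jH_s=0$ at $s=s_0$ for $1\le j\le n$.

**Theorem.** *Assume (L) and (G), and that $0$ is a rest point. Let*
$$i\epsilon\dot\psi=H_s\psi,\qquad \psi(0)\in\operatorname{Ran}P_0,\qquad\|\psi(0)\|=1 .$$
*Then there are unit vectors $\tilde\psi(s)\in\operatorname{Ran}P_s$ such that, for every operator $O$,*
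$$\big|\langle\psi(s),O\psi(s)\rangle-\langle\tilde\psi(s),O\tilde\psi(s)\rangle\big|\le C\,|\operatorname{supp}O|\,\|O\|\cdot\begin{cases}\epsilon&\text{for all }s\in[0,1],\\ \epsilon^m&\text{if $s$ is a rest point.}\end{cases}$$
*The constant $C$ depends only on $d,\kappa,\mu,J,\gamma,m$.*

The claim is trivial for $\epsilon>1$, so we take $0<\epsilon\le1$.

### Relation to the original statement

The Theorem gives both parts of Theorem 2.3 of Bachmann, De Roeck and Fraas [1], with $|\operatorname{supp}O|$ in place of $|\operatorname{supp}O|^2$. The spectral patch may have any position, width and degeneracy.

The decay assumption of [1] implies the bound in (L). Indeed, it gives $\sum_{Z\ni x,y}\|\partial_s^j\Phi_s(Z)\|\le Ce^{-a\operatorname{dist}(x,y)}$ for some $a>0$. Every $Z\ni x$ contains a site $y$ with $\operatorname{dist}(x,y)\ge\frac12\operatorname{diam}Z$, so any $\mu<a/4$ works.

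The number of derivatives needs a comment. The statement printed in [1] assumes $d+m$ derivatives, but its proof uses $d+m+1$. The authors acknowledge the mistake and correct the count in [2, Theorem 4.1 and the sentence before it]. Assumption (L) uses their corrected count. Section 5 shows that the statement with the printed count is false for $d=1$. We make no claim about the optimal count for $d\ge2$.

### Previous proofs

The first complete proof is [1]. The lecture notes [2] present its structure and refer back to it for technical estimates. Monaco and Teufel [3], Teufel [4], and Henheik and Teufel [5] extended the theorem to fermions, gap-closing perturbations and infinite volume. Becker, Teufel and Wesle [6] gave a streamlined infinite-volume proof for superpolynomially decaying interactions. These extensions are not treated here.

To my knowledge, all these proofs use three components:

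1. A dressing $\exp(i\sum_j\epsilon^jA_j)$, determined order by order from an expansion in nested commutators.
2. A calculus of interactions. Commutators, filtered operators and conjugated operators are decomposed again into local terms, and the decay of each decomposition is estimated.
3. Lieb–Robinson bounds, taken from the literature.

### What is new

The main simplification is to remove the second component. We never construct an interaction. We ask only that the map $\delta_A=i[A,\cdot\,]$ be continuous for a family of norms measuring localization. The identities
$$\delta_{i[A,B]}=\delta_A\delta_B-\delta_B\delta_A,\qquad\delta_{\alpha(B)}=\alpha\,\delta_B\,\alpha^{-1}\quad(\alpha\text{ an automorphism})\tag{1}$$
then give all the closure properties. This definition allows arbitrary polynomial losses, yet the exponent in the Theorem is unchanged. The reason is inequality (2) below, which reduces the final commutator estimates to single sites.

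The first component is replaced by one explicit rotation, applied $n$ times (Lemma 3). No series or nested-commutator recursion appears. The third is replaced by one Grönwall argument (Lemma 1), which covers both the physical dynamics and the rotations. The proof, in Sections 2–4, therefore quotes no many-body result.

### Ideas taken from elsewhere

Dressing to high order and then paying the light-cone volume $\epsilon^{-d}$ is the strategy of [1]. The filter and the generator $K$ come from quasi-adiabatic continuation [7, 8]. Successive rotations are classical in adiabatic theory [9, 10], and were used for static perturbations of gapped lattice systems in [11].

Continuity of derivations and automorphisms in norms like ours is studied in [12, 13, 14] and used in [6]. Here it serves as the only definition of a local Hamiltonian.

Lemma 1 is a version of the Lieb–Robinson argument [15], combined with Haar averaging [16]. The quantity $\max_x\ell_x$ below is equivalent to the quantum Lipschitz constant of [17], whose growth under local dynamics was studied in [18].

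## 2. Locality

All objects may depend on $\Lambda$, $\epsilon$ and $s$. Constants may not: they depend only on the parameters listed in the Theorem and on the norm index $k$ introduced below.

For an operator $A$, put
$$\ell_x(A)=\max\{\|[A,u]\|:u\text{ a unitary supported at }x\}.$$
Let $E_xA=\int uAu^*\,du$ be the Haar average over these unitaries, and let $E_X=\prod_{x\in X}E_x$. The $E_x$ are commuting contractions with $\|A-E_xA\|\le\ell_x(A)$, and $E_XA$ is supported outside $X$. Hence
$$\|A-E_XA\|\le\sum_{x\in X}\ell_x(A),\qquad\|[A,O]\|\le2\|O\|\sum_{x\in\operatorname{supp}O}\ell_x(A).\tag{2}$$

For $x\in\Lambda$ and an integer $k\ge0$, define the norm
$$\|O\|_{x,k}=\inf\Big\{\sum_{r\ge1}r^k\|O_r\|\;:\;O=\sum_{r\ge1}O_r,\ \operatorname{supp}O_r\subset\Lambda(x,r)\Big\}.$$
It increases with $k$ and dominates $\|O\|$.

**Definition.** A linear map $T$ on operators is *tame* if for every $k$ there are constants $k'$ and $C$ such that
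$$\|TO\|_{x,k}\le C\|O\|_{x,k'}\qquad\text{for all }x,O.\tag{3}$$
If $T$ also depends on a time $t$, we allow $C$ to grow polynomially in $|t|$. The map is *$p$-tame* if it is $C^p$ in $s$ and $T,\partial_sT,\dots,\partial_s^pT$ are tame.

We write $A\in\mathcal L_p$ if $A$ is self-adjoint and $C^p$ in $s$, and $\delta_A=i[A,\cdot\,]$ is $p$-tame.

By the triangle inequality, (3) holds as soon as $\|TO\|_{x,k}\le Cr^{k'}\|O\|$ for all $r$ and all $O$ supported in $\Lambda(x,r)$. For such an $O$, the commutator $[\partial_s^j\Phi_s(Z),O]$ vanishes unless $Z$ meets $\Lambda(x,r)$, and it is then supported in $\Lambda(x,r+\operatorname{diam}Z)$. So (L) gives
$$\|[\partial_s^jH,O]\|_{x,k}\le Cr^{k+d}\|O\|\qquad(j\le n+1).$$
Thus $H\in\mathcal L_{n+1}$.

If $A\in\mathcal L_0$, then (3) applied to single-site unitaries gives $\ell_x(A)\le C$. By (2) and the bound on the size of balls,
$$\|[A,O]\|\le C|\operatorname{supp}O|\,\|O\|\qquad\text{and}\qquad\|[A,O]\|\le C\|O\|_{x,d}.\tag{4}$$

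**Lemma 1 (flows).** *Let $\partial_t\alpha_t=\delta_{G(t)}\alpha_t$ and $\alpha_0=\mathrm{id}$, where either*

*(a) $G(t)=H_{\sigma(t)}$ for a continuous function $\sigma$ with values in $[0,1]$, or*

*(b) $G(t)=A\in\mathcal L_0$ and $|t|\le1$.*

*Then $\|\alpha_tO\|_{x,k}\le C(1+|t|)^k\|O\|_{x,k}$.*

*Proof.* We may assume that $O$ is supported in $X=\Lambda(x,r)$ and that $\|O\|=1$. We take $t\ge0$; negative times are treated in the same way. Write $O_t=\alpha_tO$ and $q=k+d+3$. Let $w(\rho)=e^{\mu\rho}$ in case (a) and $w(\rho)=(1+\rho)^q$ in case (b).

For a unitary $u$ supported at $y$, there is a decomposition
$$\delta_Gu=\sum_{\rho\ge1}g_\rho,\qquad\operatorname{supp}g_\rho\subset\Lambda(y,\rho),\qquad\sum_\rho\rho^dw(\rho)\|g_\rho\|\le C.$$
This follows from (L) in case (a), and from $\|\delta_Au\|_{y,q+d}\le C$ in case (b).

Put $w_y=w(\operatorname{dist}(y,X))$ and $M(t)=\max_yw_y\ell_y(O_t)$. Then $M(0)\le2$. Since $w_y\le w(\rho)w_z$ for $z\in\Lambda(y,\rho)$, inequality (2) gives
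$$w_y\|[O_t,\delta_Gu]\|\le2\sum_\rho\|g_\rho\|\,\kappa\rho^d\,w(\rho)M(t)\le cM(t).$$
By the Jacobi identity,
$$\partial_t[O_t,u]=\delta_G[O_t,u]-[O_t,\delta_Gu].$$
The first term on the right generates a norm-preserving flow. Hence $M(t)\le2+c\int_0^tM$, and Grönwall's inequality gives $M(t)\le2e^{ct}$.

Let $\rho_0=2r+\lceil4ct/\mu\rceil$. If $\Delta=\operatorname{dist}(x,y)\ge\rho_0$, then
$$\ell_y(O_t)\le\frac{2e^{ct}}{w(\Delta/2)}\le C\Delta^{-q}.$$
Here we used $ct\le\mu\Delta/4$ in case (a) and $t\le1$ in case (b).

The operator $O^{(\rho)}=E_{\Lambda\setminus\Lambda(x,\rho)}O_t$ is supported in $\Lambda(x,\rho)$ and has norm at most $1$. For $\rho\ge\rho_0$, inequality (2) gives
$$\|O_t-O^{(\rho)}\|\le C\sum_{\Delta>\rho}\Delta^{d-q}\le C\rho^{-k-2}.$$
The decomposition $O_t=O^{(\rho_0)}+\sum_{\rho\ge\rho_0}(O^{(\rho+1)}-O^{(\rho)})$ now yields
$$\|O_t\|_{x,k}\le\rho_0^k+C\le C(1+t)^kr^k.\qquad\square$$

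Fix a real Schwartz function $f$ with $\int f=1$ and $\int f(t)e^{it\omega}dt=0$ for $|\omega|\ge\gamma$. The Fourier transform of a suitable even bump function will do. At each fixed $s$, define
$$\mathcal IB=\int_{\mathbb R}f(t)\int_0^te^{v\delta_H}B\,dv\,dt .$$
This map is bounded in operator norm and preserves self-adjointness.

**Lemma 2 (closure).** *Let $A,B\in\mathcal L_p$ with $p\le n+1$. Then $A+B$, $\delta_AB$ and $\mathcal IB$ belong to $\mathcal L_p$. So does $e^{t\delta_A}B$, uniformly for $|t|\le1$. If $p\ge1$, then $\dot A\in\mathcal L_{p-1}$.*

*Proof.* The claim for $\dot A$ is immediate. By Leibniz's rule, sums and compositions of $p$-tame maps are $p$-tame. With (1), this proves the claims for $A+B$ and $\delta_AB$.

Let $\alpha_t=e^{t\delta_G}$, where either $G=H$ and $t\in\mathbb R$, or $G=A$ and $|t|\le1$. This map is tame by Lemma 1. Duhamel's formula
$$\partial_s\alpha_t=\int_0^t\alpha_{t-v}\,\delta_{\dot G}\,\alpha_v\,dv$$
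shows that if $\alpha_t$ is $j$-tame with $j<p$, then it is $(j+1)$-tame. So $\alpha_t$ is $p$-tame, and hence so is $\delta_{\alpha_tB}=\alpha_t\delta_B\alpha_{-t}$.

For $G=A$ this is the claim about $e^{t\delta_A}B$. For $G=H$ the bounds are polynomial in $t$, so they can be integrated against $f$. This gives $\mathcal IB\in\mathcal L_p$. $\square$

## 3. One rotation

The gap is used only through two standard identities:
$$[B+\delta_H\mathcal IB,\,P]=0\ \text{ for every }B,\qquad\quad i\dot P=[K,P]\ \text{ for }K=-\mathcal I\dot H.\tag{5}$$

To prove them, note that $B+\delta_H\mathcal IB=\int f(t)e^{t\delta_H}B\,dt$. In an eigenbasis of $H$, this operation multiplies the matrix element $B_{ab}$ by $\int f(t)e^{it(E_a-E_b)}dt$. It therefore annihilates the blocks between $\operatorname{Ran}P$ and $\operatorname{Ran}(1-P)$, which is the first identity.

Since $P^2=P$, the operator $\dot P$ has only such blocks, so $\dot P=-\delta_H\mathcal I\dot P$. The map $\mathcal I$ commutes with $[H,\cdot\,]$ and with $[P,\cdot\,]$. Using the derivative of $[H,P]=0$, we obtain
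$$\dot P=-i\,\mathcal I[H,\dot P]=i\,\mathcal I[\dot H,P]=i[\mathcal I\dot H,P],$$
which is the second identity.

For $1\le j\le n+1$, say that $G$ *has order $j$* if
$$G=H+\epsilon D+\epsilon^jR,$$
where, with $p=n+1-j$:

- $D,R\in\mathcal L_p$;
- $i\dot P=[D,P]$;
- $R=\mathcal O(|s-s_0|^p)$ at each rest point $s_0$. This condition is required only for fixed $\Lambda$ and $\epsilon$.

The Hamiltonian $H$ itself has order $1$: take $D=K$ and $R=-K$.

**Lemma 3 (rotation).** *Let $G$ have order $j\le n$, and put $A=\mathcal IR$. Then $A\in\mathcal L_1$, and $A$ vanishes at every rest point. The substitution $\varphi'=e^{-i\epsilon^jA}\varphi$ turns $i\epsilon\dot\varphi=G\varphi$ into $i\epsilon\dot\varphi'=G'\varphi'$, where $G'$ has order $j+1$.*

*Proof.* Here $p\ge1$. Lemma 2 gives $A\in\mathcal L_p$, and $A=\mathcal O(|s-s_0|^p)$ at a rest point because $\mathcal I$ is bounded. By Taylor's theorem, $\dot A=\mathcal O(|s-s_0|^{p-1})$ there.

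For real $t$, Duhamel's formula shows that $e^{-itA}\varphi$ evolves with the generator
$$e^{-itA}Ge^{itA}+i\epsilon(\partial_se^{-itA})e^{itA}=e^{-t\delta_A}G+\epsilon\int_0^te^{-v\delta_A}\dot A\,dv .$$
The $t$-derivative of this expression is $e^{-t\delta_A}Y$, where $Y=\delta_GA+\epsilon\dot A$. Taylor's formula, evaluated at $t=\epsilon^j$, gives
$$G'=G+\epsilon^jY-\epsilon^{2j}Y',\qquad Y'=\int_0^1(1-\lambda)\,e^{-\lambda\epsilon^j\delta_A}\,\delta_AY\,d\lambda .$$
Therefore $G'=H+\epsilon D'+\epsilon^{j+1}R'$, with
$$D'=D+\epsilon^{j-1}(R+\delta_H\mathcal IR),\qquad R'=\dot A+\delta_DA+\epsilon^{j-1}(\delta_RA-Y').$$
Both operators lie in $\mathcal L_{p-1}$ by Lemma 2. By (5), $[D',P]=[D,P]=i\dot P$. Every term of $R'$ contains a factor $A$ or $\dot A$, so $R'=\mathcal O(|s-s_0|^{p-1})$ at rest points. $\square$

## 4. Proof of the Theorem

Apply Lemma 3 $n$ times, starting from $H$. We obtain $A_1,\dots,A_n\in\mathcal L_1$ and a unitary
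$$W=e^{i\epsilon A_1}e^{i\epsilon^2A_2}\cdots e^{i\epsilon^nA_n},$$
equal to $1$ at every rest point, such that
$$W^*HW-i\epsilon W^*\dot W=H+\epsilon D+\epsilon^{n+1}R,\qquad i\dot P=[D,P],\qquad D,R\in\mathcal L_0.\tag{6}$$

Define the unit vector $\tilde\psi$ by
$$i\epsilon\,\partial_s\tilde\psi=(H+\epsilon D)\tilde\psi,\qquad\tilde\psi(0)=\psi(0).$$
Since $i\epsilon\dot P=[H+\epsilon D,P]$, the vector $P\tilde\psi$ solves the same initial value problem. Hence $\tilde\psi(s)\in\operatorname{Ran}P_s$.

Put $\phi=W\tilde\psi$ and $V=WRW^*$. Lemma 2 gives $V\in\mathcal L_0$, and (6) gives
$$i\epsilon\dot\phi=(H-\epsilon^{n+1}V)\phi,\qquad\phi(0)=\psi(0).$$

**Comparison of $\psi$ with $\phi$.** Fix $s$. For $0\le\sigma\le s$, let $U_\sigma$ be the propagator of $i\epsilon\dot\psi=H\psi$ from time $\sigma$ to time $s$. The unit vector $\xi(\sigma)=U_\sigma\phi(\sigma)$ runs from $\xi(0)=\psi(s)$ to $\xi(s)=\phi(s)$, and it satisfies $\partial_\sigma\xi=i\epsilon^nU_\sigma V_\sigma U_\sigma^*\,\xi$. So, at time $s$,
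$$|\langle\psi,O\psi\rangle-\langle\phi,O\phi\rangle|\le\epsilon^n\int_0^s\|[U_\sigma V_\sigma U_\sigma^*,O]\|\,d\sigma .$$

Let $u$ be a unitary supported at $x$. Then $U_\sigma^*uU_\sigma=\alpha_tu$, where $\alpha_t$ is the flow of Lemma 1(a) with $G(t)=H_{s-\epsilon t}$, taken at $t=(s-\sigma)/\epsilon\le1/\epsilon$. By (4) and Lemma 1 with $k=d$,
$$\|[U_\sigma V_\sigma U_\sigma^*,u]\|=\|[V_\sigma,\alpha_tu]\|\le C\|\alpha_tu\|_{x,d}\le C\epsilon^{-d}.$$
Thus $\ell_x(U_\sigma V_\sigma U_\sigma^*)\le C\epsilon^{-d}$ for every $x$. By (2), and since $n-d=m$,
$$|\langle\psi,O\psi\rangle-\langle\phi,O\phi\rangle|\le C\epsilon^m|\operatorname{supp}O|\,\|O\|.\tag{7}$$

**Comparison of $\phi$ with $\tilde\psi$.** At a rest point $\phi=\tilde\psi$, so (7) is the claimed bound. At any other time, (4) gives
$$|\langle\phi,O\phi\rangle-\langle\tilde\psi,O\tilde\psi\rangle|\le\|[W,O]\|\le\sum_{j=1}^n\epsilon^j\|[A_j,O]\|\le C\epsilon\,|\operatorname{supp}O|\,\|O\|.$$
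Adding this to (7) proves the Theorem. $\blacksquare$

## 5. The printed number of derivatives is not enough

This section is independent of the proof above.

**Proposition.** *For each $m\ge1$ there is a nearest-neighbour spin-$\frac12$ interaction on $\mathbb N$ (so $d=1$) with the following properties.*

1. *Its terms are smooth in $s$ and constant near $s=0$ and $s=1$. Their derivatives up to order $m+1$ are uniformly bounded.*
2. *In every finite volume it has a unique ground state and a gap of at least $1$.*
3. *Along a sequence of volumes and speeds $\epsilon\to0$, the expectations of a single-site Pauli matrix in $\psi(1)$ and in the ground state of $H_1$ differ by at least $c\,\epsilon^{m-1/4}$, with $c>0$.*

The construction uses a weak drive to create excitations that refocus on one site at time $s=1$.

*Proof.* Cut $\mathbb N$ into consecutive uncoupled blocks of $L+1$ sites, for $L=1,2,\dots$. Label the sites of a block by $x=0,\dots,L$. Write $N_x=\sigma_x^+\sigma_x^-$ and $\sigma^1_x=\sigma_x^++\sigma_x^-$. On the block, take the state-transfer chain of [19] in a field:
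$$H^0=3\sum_{x=0}^LN_x+\sum_{x=0}^{L-1}\frac{\sqrt{(x+1)(L-x)}}{L}\,(\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+).$$
Each hopping term has norm at most $1$ and is bounded below by $-N_x-N_{x+1}$. So $H^0\ge\sum N_x$ in every subvolume. The all-down state $\Omega$ is therefore the unique ground state, with energy $0$ and gap at least $1$.

Identify $|x\rangle=\sigma_x^+\Omega$ with the normalized symmetric state of $L$ auxiliary qubits of which $x$ are flipped. On the span of these vectors, $H^0$ acts as $3+L^{-1}\sum_{a=1}^L\sigma^1_a$, where $a$ labels the auxiliary qubits. Hence
$$g_x(s):=\langle0|e^{-i(1-s)LH^0}|x\rangle=e^{-3iL(1-s)}\binom Lx^{1/2}\big(\cos(1-s)\big)^{L-x}\big(-i\sin(1-s)\big)^x .$$

For $s\in[\frac13,\frac23]$, the numbers $|g_x|^2$ form a binomial distribution with variance of order $L$. We have
$$\max_x|\partial_s^jg_x|\le C_jL^{j-1/4},\qquad\sum_x|g_x|\le CL^{1/4},\qquad\sum_x(\operatorname{Im}g_x)^2\ge c>0.\tag{8}$$
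For the first bound, the largest binomial probability is $\mathcal O(L^{-1/2})$, and by the one-particle Schrödinger equation each derivative costs at most a factor $5L$ in the maximum norm. The second bound is Cauchy–Schwarz with weight $1+(x-\bar x)^2/L$, where $\bar x$ is the mean. The third follows from
$$2\sum_x(\operatorname{Im}g_x)^2=1-\operatorname{Re}\sum_xg_x^2\ge1-|\cos(2-2s)|^L .$$

Fix a nonzero smooth function $\chi\ge0$ supported in $[\frac13,\frac23]$, and set
$$\theta_x(s)=L^{1/4-m}\int_0^s\chi\operatorname{Im}g_x,\qquad Q_s=\prod_xe^{i\theta_x(s)\sigma_x^1},\qquad H_s=Q_sH^0Q_s^* .$$
By (8), the derivatives of $\theta_x$ up to order $m+1$ are bounded uniformly in $x$ and $L$. Since $Q_s$ is a product of single-site unitaries, properties 1 and 2 hold.

Take $\Lambda$ to be the block, $\epsilon=1/L$, $\psi(0)=\Omega$ and $O=\sigma_0^1$. The operator $O$ commutes with $Q_s$, so its expectation in the final ground state $Q_1\Omega$ is zero. The vector $\varphi=Q^*\psi$ solves
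$$i\dot\varphi=(LH^0+B)\varphi,\qquad B=\sum_x\dot\theta_x\sigma_x^1,$$
and $\|B\|\le CL^{1/2-m}$ by (8). Applying Duhamel's formula twice gives
$$\varphi(1)=\Omega-i\int_0^1e^{-i(1-s)LH^0}B(s)\,\Omega\,ds+\mathcal O(L^{1-2m}).$$
Consequently
$$\langle\psi(1),O\psi(1)\rangle=2L^{1/4-m}\int_0^1\chi\sum_x(\operatorname{Im}g_x)^2\,ds+\mathcal O(L^{1-2m}).$$
Since $1-2m\le-m$, the last bound in (8) shows that this is at least $c\,\epsilon^{m-1/4}$ for large $L$. $\square$
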